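\documentclass[11pt]{amsart}
\usepackage[text={475pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\GO}{\mathcal{O}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cu}{\square}
\newcommand{\clt}{\mathscr{C}}
\newcommand{\itr}{\operatorname{int}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ab}{\bar{\a}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
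\newcommand{\Rg}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ub}{\bar{u}}
\newcommand{\vb}{\bar{v}}
\newcommand{\vt}{\tilde{v}}
\newcommand{\dH}{\mathrm{d}_H}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bracket}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short convergence proof on percolation clusters]{A short convergence proof for an iterative algorithm on percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of C.~Gu's contraction estimate for an iterative algorithm that solves Dirichlet problems on supercritical percolation clusters. The proof reduces the iteration to one quadratic inequality, and it controls the flux of the corrector by comparing two environments directly. It also improves the dependence on the regularization parameter from $\lambda^{1/2}$ to $\lambda$.
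\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}
The purpose of this paper is to simplify the analysis of a fast algorithm, due to Gu \cite{Gu}, for elliptic equations on percolation clusters. Fix $d\geq2$ and $\Lambda>1$. The nearest-neighbor bonds of $\Zd$ carry i.i.d.\ conductances $\a(x,y)\in\{0\}\cup[\Lambda^{-1},1]$, and a bond is \emph{open} if its conductance is positive. We assume that the probability $\pp$ of being open exceeds the percolation threshold, so that there is almost surely a unique infinite open cluster $\clt_\infty$.

Let $\cu_m:=\Zd\cap(-3^m/2,3^m/2)^d$. Its boundary $\partial\cu_m$ consists of the vertices with a neighbor outside $\cu_m$, and $\itr(\cu_m):=\cu_m\setminus\partial\cu_m$. We write $C_0(\cu_m)$ for the functions on $\Zd$ that vanish outside $\itr(\cu_m)$. A \emph{component} of $\cu_m$ is a connected component of the graph formed by its vertices and its open bonds. We call $\clt\subset\cu_m$ \emph{admissible} if it is a union of components, each of which meets $\partial\cu_m$. The case considered in \cite{Gu} is that of a good cube and its maximal cluster $\clt_*(\cu_m)$. This is a component that meets every face of the cube, so it is admissible.

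Given an admissible $\clt$ and $f,g:\cu_m\to\mathbb{R}$, one wants to solve
\begin{equation}\label{eq:main}
-\nabla\cdot\a\nabla u=f\quad\text{in }\clt\setminus\partial\cu_m,
\qquad u=g\quad\text{on }\clt\cap\partial\cu_m,
\end{equation}
where $-\nabla\cdot\a\nabla u(x):=\sum_{y\sim x}\a(x,y)(u(x)-u(y))$. Let $\ab>0$ be the effective conductance (see Section~\ref{sec:abar}) and let $\Delta$ be the lattice Laplacian. Starting from a guess $u_0\in g+C_0(\cu_m)$ and a parameter $\lambda>0$, one round of the algorithm computes $u_1,\ub,u_2\in C_0(\cu_m)$ from
\begin{equation}\label{eq:iteration}
\left\{
\begin{aligned}
(\lambda^2-\nabla\cdot\a\nabla)u_1&=f+\nabla\cdot\a\nabla u_0&&\text{in }\clt\setminus\partial\cu_m,\\
-\ab\Delta\ub&=\lambda^2u_1\mathbf{1}_{\clt}&&\text{in }\itr(\cu_m),\\
(\lambda^2-\nabla\cdot\a\nabla)u_2&=(\lambda^2-\ab\Delta)\ub&&\text{in }\clt\setminus\partial\cu_m,
\end{aligned}
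\right.
\end{equation}
and returns $\hat u:=u_0+u_1+u_2$. Errors are measured by $\norm{\nabla v\Ind{\a\neq0}}_{L^2(\clt)}$, whose square is the sum of $(v(x)-v(y))^2$ over the open bonds $\{x,y\}\subset\clt$. For a random variable $X\geq0$, the notation $X\leq\GO_s(\theta)$ means that $\Expt[\exp((X/\theta)^s)]\leq2$.

\begin{theorem}[Main theorem]\label{thm:main}
There are constants $s,C>0$ depending only on $(d,\pp,\Lambda)$ and, for each integer $m>1$, a random variable $\X\leq\GO_s(Cm^{1/s})$ with the following property. Almost surely, for every admissible $\clt\subset\cu_m$, every $\lambda>0$ and all data $f,g,u_0$, the solutions of \eqref{eq:main} and \eqref{eq:iteration} satisfy
\begin{equation}\label{eq:contraction}
\norm{\nabla(\hat u-u)\Ind{\a\neq0}}_{L^2(\clt)}\leq\lambda\X\norm{\nabla(u_0-u)\Ind{\a\neq0}}_{L^2(\clt)}.
\end{equation}
\end{theorem}

We compare this with \cite[Theorem 1.1]{Gu}.
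\begin{itemize}
\item That theorem treats $\clt=\clt_*(\cu_m)$ on a good cube and $\lambda\in(3^{-m},\frac12)$. It gives a contraction factor
\[
\mathcal Z\leq\GO_s\big(C\ell(\lambda)^{\frac12}\lambda^{\frac12}m^{\frac1s+d}\big),
\]
where $\ell(\lambda)=\log^{1/2}(1+\lambda^{-1})$ if $d=2$ and $\ell(\lambda)=1$ otherwise. Since $\lambda\leq\ell(\lambda)^{1/2}\lambda^{1/2}$ in this range, it follows from Theorem~\ref{thm:main} with $\mathcal Z:=\lambda\X$.
\item Here the factor is linear in $\lambda$, one random variable serves for all $\lambda$, and the cube need not be good. The exponent $s$ is not explicit in either statement, so we claim no improvement in the power of $m$.
\end{itemize}

\subsection{Previous work}
The iteration was introduced for uniformly elliptic equations by Armstrong, Hannukainen, Kuusi and Mourrat \cite{AHKM}, with the rate $\ell(\lambda)^{1/2}\lambda^{1/2}$. Gu made their estimate uniform in the data \cite{GuUniform} and then extended the method to percolation \cite{Gu}. Quantitative homogenization on the cluster was developed by Armstrong and Dario \cite{AD}, and Dario \cite{Dario} proved optimal bounds on the corrector.

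The proof in \cite{Gu} takes Dario's bounds as input, and its main work is to control the \emph{flux} of the corrector. Following the approach of Gloria and Otto \cite{GO}, it resamples one bond at a time. This requires an exponential Efron--Stein inequality, an analysis of pivotal bonds, the Green function of the cluster, a Liouville theorem and a Meyers estimate. A flux corrector is then built using a local central limit theorem and a multiscale Poincar\'e inequality. Finally, an $H^1$ two-scale estimate is proved with a boundary cutoff, a trace inequality and a partition into good cubes. Flux estimates on the cluster are also a key ingredient in \cite{DG}.

We take as input Dario's pointwise bound (Proposition~\ref{prop:Dario}), which says nothing about cancellations in the flux. Apart from it and the definition of $\ab$, we use only classical percolation estimates and concentration for the Hamming distance. None of the tools in the previous paragraph appears below, although several enter the proof of Dario's theorem. No result proved in \cite{Gu} is used.

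Several of our steps adapt known ideas. Separating a smoothing estimate from an approximation estimate is standard in multigrid theory \cite{Hackbusch}. Correctors with Dirichlet boundary values appear in \cite{AL,KLS}, and the gain from half an order to a full order by duality is known in periodic homogenization \cite{Griso,Suslina}. Antisymmetric flux potentials are classical \cite{JKO}, and the comparison of flux averages with Dirichlet energies is central to \cite{AKM}. Concentration about a median by means of typical sets follows \cite{Talagrand}. To our knowledge, the flux argument of Section~\ref{sec:average} and the linear rate in \eqref{eq:contraction} are new.

\subsection{Ideas of proof and additional results}
Write $\bracket{\cdot,\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $\ell^2(\Zd)$, and $\En$ for the Dirichlet form of $\a$. The first observation is that the map $u-u_0\mapsto u-\hat u$ is self-adjoint for $\En$. It therefore suffices to bound its quadratic form, and a few lines of algebra reduce this to the following statement, in which $\lambda$ no longer appears.

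\begin{theorem}[Comparison of the two Dirichlet problems]\label{thm:compare}
There are $s,C>0$ depending only on $(d,\pp,\Lambda)$ and, for each $m>1$, a random variable $\X_0\leq\GO_s(Cm^{1/s})$ such that the following holds almost surely. Let $\clt\subset\cu_m$ be admissible and let $\xi$ be supported in $\clt\setminus\partial\cu_m$. Let $v,\vb\in C_0(\cu_m)$ solve
\[
-\nabla\cdot\a\nabla v=\xi\quad\text{in }\clt\setminus\partial\cu_m,\qquad v=0\quad\text{outside }\clt,\qquad-\ab\Delta\vb=\xi\quad\text{in }\itr(\cu_m).
\]
Then
\begin{equation}\label{eq:compare}
|\bracket{\xi,v-\vb}|\leq\X_0\norm{\xi}\En(v,v)^{\frac12}.
\end{equation}
\end{theorem}

To prove it, we use the two-scale expansion of $\vb$ once, as a test function. The $H^1$ norm of the boundary layer, which is responsible for the rate $\lambda^{1/2}$ in earlier proofs, is never estimated.

The second observation concerns the centered flux $\g_k$ of the corrector in the direction $e_k$, defined in \eqref{eq:flux}. Since Theorem~\ref{thm:main} allows a loss of any power of $m$, we only need its sum over a cube to be of the order of the surface of the cube, up to logarithms.

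\begin{proposition}[Spatial average]\label{prop:average}
There are $s,C>0$ depending only on $(d,\pp,\Lambda)$ such that, for all $n\geq0$ and $1\leq k\leq d$,
\[
3^{-n(d-1)}\Big|\sum_{x\in\cu_n}\g_k(x)\Big|\leq\GO_s\big(C(n+1)^{\frac1s}\big).
\]
\end{proposition}

This is weaker than the flux estimate of \cite{Gu} when $d\geq3$, but it is much easier to prove, because boundary terms can be discarded. We test the harmonic coordinates of one environment against those of another. This shows that the total flux is Lipschitz for the Hamming distance up to a boundary term, however differently the two environments are connected. Concentration of measure then gives fluctuations of order $3^{nd/2}\leq3^{n(d-1)}$.

\subsection{Organization of the paper}
Section~\ref{sec:pre} fixes notation and states the results that we quote. Section~\ref{sec:flux} proves Proposition~\ref{prop:average} and constructs a flux corrector. Theorem~\ref{thm:compare} is proved in Section~\ref{sec:twoscale}, and Theorem~\ref{thm:main} in Section~\ref{sec:analysis}.

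\section{Preliminaries}\label{sec:pre}
The positive constants $C$ and $s$ depend only on $(d,\pp,\Lambda)$ and may change from line to line, as may the constants implicit in $O(\cdot)$. Distances are taken in the supremum norm, and $B_r(x):=\Zd\cap(x+[-r,r]^d)$.

\subsection{Stochastic integrability}
For an integer $n\geq0$, we call a random variable $X$ \emph{$n$-tame} if $|X|\leq\GO_s(C(n+1)^{1/s})$. We apply this term to families of variables, with constants uniform over the family. Up to a change of constants, it is equivalent to
\begin{equation}\label{eq:tame}
\Prb[|X|>t]\leq\exp\big(C(n+1)-t^{1/C}\big)\qquad\text{for all }t\geq0.
\end{equation}
One implication follows from Markov's inequality and $y^2/K\geq y-K$. For the other, \eqref{eq:tame} gives $\Expt[\exp(\frac12|X|^{1/C})]\leq2e^{C(n+1)/2}$, and we apply Jensen's inequality.

By \eqref{eq:tame} and a union bound, the sum and the product of two $n$-tame variables are $n$-tame, and so is the maximum of $e^{C(n+1)}$ such variables. The expectation of an $n$-tame variable is $O((n+1)^C)$, so it is $n$-tame too.

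\subsection{Discrete analysis}
Let $e_1,\dots,e_d$ be the canonical basis, and set $l_p(x):=p\cdot x$ and $l_i:=l_{e_i}$. We write $\nabla v(x,y):=v(y)-v(x)$ and
\[
\D_iv(x):=v(x+e_i)-v(x),\qquad\D_i^*v(x):=v(x-e_i)-v(x),\qquad\a_i(x):=\a(x,x+e_i).
\]
Then $\D v:=(\D_iv)_i$, $\a\D v:=(\a_i\D_iv)_i$ and $\D^*\cdot F:=\sum_i\D_i^*F_i$. The operator $\D_i^*$ is the adjoint of $\D_i$, we have $-\nabla\cdot\a\nabla=\D^*\cdot\a\D$, and
\begin{equation}\label{eq:product}
\D_i(vw)=v\,\D_iw+(\D_iv)\,w(\cdot+e_i).
\end{equation}
For $U\subset\Zd$, let $\En_U(v,w)$ be the sum of $\a\,\nabla v\,\nabla w$ over the bonds contained in $U$, and let $\En:=\En_{\Zd}$.

Suppose that $\psi$ is $\a$-harmonic in $\itr(\cu_n)$ and that $U$ is a union of components of $\cu_n$, for instance $U=\cu_n$. Summation by parts gives
\[
\En_U(\psi,w)=\sum_{x\in U\cap\partial\cu_n}w(x)\sum_{y\in\cu_n,\ y\sim x}\a(x,y)(\psi(x)-\psi(y)),
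\]
and hence
\begin{equation}\label{eq:green}
|\En_U(\psi,w)|\leq C3^{n(d-1)}\max_{\cu_n}|\nabla\psi|\,\max_{\partial\cu_n}|w|.
\end{equation}

\subsection{Geometry of the cluster}
The following estimates go back to \cite{CCGKS,AP}, among others. They are collected in this form in \cite[Section 2]{GM}.

\begin{proposition}\label{prop:percolation}
There is $\rho=\rho(d,\pp)$ such that, for every $r\geq1$, each of the following events has probability at most $Ce^{-r/C}$:
\begin{itemize}
\item the cluster of $0$ is finite and is not contained in $B_r(0)$;
\item $\clt_\infty$ does not meet $B_r(0)$;
\item some two points of $\clt_\infty\cap B_r(0)$ are not joined by an open path of length at most $\rho r$.
\end{itemize}
\end{proposition}

Call a vertex $x$ \emph{$r$-regular} if
\begin{enumerate}[(i)]
\item the cluster of $x$ is infinite or is contained in $B_r(x)$;
\item $\clt_\infty$ meets $B_r(y)$ for every $y\in B_{2r}(x)$;
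\item any two points of $\clt_\infty\cap B_{3r}(x)$ are joined by an open path of length at most $3\rho r$.
\end{enumerate}
Let $\Rg_n$ be the least integer $r\geq1$ such that every vertex of $\cu_{n+1}$ is $r$-regular. A union bound gives $\Prb[\Rg_n>r]\leq C3^{nd}r^de^{-r/C}$, so $\Rg_n$ is $n$-tame.

Define $\pi:\Zd\to\clt_\infty$ as follows. It is the identity on $\clt_\infty$. On each finite cluster it is constant, equal to the point of $\clt_\infty$ nearest to that cluster, with ties broken lexicographically. By (i) and (ii), $\pi(x)\in B_{2r}(x)$ whenever $x$ is $r$-regular.

\begin{lemma}[Filling the holes]\label{lem:extension}
For every $v\in C_0(\cu_m)$, there is $\vt\in C_0(\cu_m)$ which agrees with $v$ on $\clt_\infty$ and on every admissible set, and which satisfies
\[
\norm{\D\vt}\leq C\Rg_m^d\,\En(v,v)^{\frac12}.
\]
\end{lemma}

\begin{proof}
Let $r:=\Rg_m$ and $I:=\itr(\cu_m)$. Let $W$ be the set of vertices whose cluster is not contained in $I$. It contains $\Zd\setminus I$, $\clt_\infty$ and every admissible set. Put $\vt:=v$ on $W$ and $\vt:=v\circ\pi$ outside $W$.

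For $x\in\cu_m$, let $Q(x)$ be the sum of $|\nabla v|$ over the open bonds in $B_{3(\rho+1)r}(x)$. By (iii), the oscillation of $v$ on $\clt_\infty\cap B_{3r}(x)$ is at most $Q(x)$. In particular, $|v(\pi(x))-v(\pi(y))|\leq Q(x)$ for neighbors $x,y\in\cu_m$.

We claim that $|\vt(x)-v(\pi(x))|\leq2Q(x)$ for $x\in\cu_m$. The left side vanishes unless $x\in W\setminus\clt_\infty$. In that case, (i) gives an open path in $B_r(x)$ from $x$ to some $y\notin I$, so $|v(x)|\leq Q(x)$. Moving $y$ outward by $r$ steps gives $y'\in B_{2r}(x)$ with $B_r(y')\cap I=\varnothing$. By (ii), $v$ then vanishes at some point of $\clt_\infty\cap B_{3r}(x)$, so $|v(\pi(x))|\leq Q(x)$. This proves the claim.

Thus $|\nabla\vt(x,y)|\leq3Q(x)+2Q(y)$ on the bonds of $\cu_m$. By the Cauchy--Schwarz inequality, $\sum_xQ(x)^2\leq Cr^{2d}\En(v,v)$, and the lemma follows.
\end{proof}

\subsection{Harmonic functions on the infinite cluster}
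The next statement is \cite[Theorem 1 and Section 2.1]{Dario}, in a form that covers all dimensions at once.

\begin{proposition}[Dario]\label{prop:Dario}
Almost surely, for each $p\in\Rd$ there is a corrector $\phi_p:\clt_\infty\to\mathbb{R}$, defined up to an additive constant, such that $l_p+\phi_p$ is $\a$-harmonic on $\clt_\infty$. Its increments are stationary, and for all $x,y\in\Zd$,
\[
|\phi_p(x)-\phi_p(y)|\Ind{x,y\in\clt_\infty}\leq\GO_s\big(C|p|\log^{\frac12}(2+|x-y|)\big).
\]
\end{proposition}

We extend the harmonic coordinates to the whole lattice by
\[
\psi_k:=(l_k+\phi_{e_k})\circ\pi,\qquad\chi_k:=\psi_k-l_k,
\]
choosing the additive constant so that $\psi_k(0)=0$. Since $\psi_k$ is constant on every finite cluster, it is $\a$-harmonic on all of $\Zd$. The field $\a\D\psi_k$ is supported on the open bonds of $\clt_\infty$, where it equals $\a(e_k+\D\phi_{e_k})$, so it is stationary. Set
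\[
\M_n:=1+\max_{1\leq k\leq d}\ \max_{\cu_{n+1}}|\chi_k|.
\]
Then $|\nabla\psi_k|\leq2\M_n$ on the bonds of $\cu_{n+1}$.

\begin{lemma}\label{lem:M}
The variable $\M_n$ is $n$-tame.
\end{lemma}

\begin{proof}
On the event $\{\Rg_n\leq r\}$, the map $\pi$ moves each point of $\cu_{n+1}$ by at most $2r$. Hence $\max_{\cu_{n+1}}|\chi_k|$ is at most $4r$ plus the oscillation of $\phi_{e_k}$ over the points of $\clt_\infty$ within distance $2r$ of $\cu_{n+1}$. For $r\geq n+1$ we have $\log(3^n+r)\leq Cr$, so Proposition~\ref{prop:Dario} and a union bound give
\[
\Prb[\M_n>6r]\leq\Prb[\Rg_n>r]+C(3^n+r)^{2d}\exp(-r^{s/2}/C).
\]
This implies \eqref{eq:tame}, which is trivial for $t\leq6(n+1)$ once its constant is large.
\end{proof}

\subsection{The effective conductance}\label{sec:abar}
As in \cite{Gu}, the scalar $\ab$ is the one defined in \cite{AD} by
\begin{equation}\label{eq:abar}
\ab|p|^2=\lim_{n\to\infty}\Expt[2\nu(\cu_n,p)],
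\end{equation}
and it satisfies $C^{-1}\leq\ab\leq C$. Here $0\leq\nu(\cu_n,p)\leq C|p|^2$ and, with probability tending to one,
\begin{equation}\label{eq:nu}
2\nu(\cu_n,p)=3^{-nd}\min\big\{\En_{\clt_*(\cu_n)}(w,w):\ w=l_p\text{ on }\partial\cu_n\big\}.
\end{equation}
On the exceptional event the cube is replaced by a larger one, which does not affect the limit. We also need the classical fact that, with probability tending to one, every component of $\cu_n$ other than the crossing component $\clt_*(\cu_n)$ has diameter at most $3^{n/2}$. See \cite{PP,Pisztora} and \cite[Section 7.4]{Grimmett}.

\section{Centered flux on the cluster}\label{sec:flux}
The \emph{centered flux} is the stationary field
\begin{equation}\label{eq:flux}
\g_k:=\a\D\psi_k-\ab e_k.
\end{equation}
It satisfies $\D^*\cdot\g_k=0$ on $\Zd$.

\subsection{Spatial average of the centered flux}\label{sec:average}
We use the basic concentration inequality for product measures \cite[Proposition 2.1.1]{Talagrand}. If $P$ is a product probability measure on $N$ coordinates, $\dH$ is the Hamming distance and $G$ is a compact set, then
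\begin{equation}\label{eq:hamming}
P[\dH(\cdot,G)\geq t]\leq P[G]^{-1}\exp(-t^2/N)\qquad\text{for all }t\geq0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
The case $n=0$ follows from $|\g_k(0)|\leq C\M_0$. Let $n\geq1$ and $L:=3^n$, and define
\[
F_{ki}:=\En_{\cu_n}(\psi_k,l_i),\qquad J_{ki}:=\sum_{x\in\cu_n}\a_i\D_i\psi_k(x),\qquad\Am_{ki}:=\Expt[\a_i\D_i\psi_k(0)].
\]
The sums $F_{ki}$ and $J_{ki}$ differ only by the bonds leaving one face of the cube, so $|F_{ki}-J_{ki}|\leq2\M_nL^{d-1}$. By stationarity, $\Expt[J_{ki}]=L^d\Am_{ki}$.

\textit{Step 1: Comparing two environments.} Let $\a$ and $\bb$ be two environments in which the correctors exist, and indicate the environment by a superscript. Let $\dH(\a,\bb)$ be the number of bonds of $\cu_n$ on which they differ. Since $l_i=\psi_i^{\bb}-\chi_i^{\bb}$ and $l_k=\psi_k^{\a}-\chi_k^{\a}$,
\[
F_{ki}^{\a}-F_{ik}^{\bb}=\big(\En^{\a}_{\cu_n}-\En^{\bb}_{\cu_n}\big)(\psi_k^{\a},\psi_i^{\bb})-\En^{\a}_{\cu_n}(\psi_k^{\a},\chi_i^{\bb})+\En^{\bb}_{\cu_n}(\psi_i^{\bb},\chi_k^{\a}).
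\]
The first term on the right is a sum over $\dH(\a,\bb)$ bonds, and \eqref{eq:green} applies to the other two. Therefore
\begin{equation}\label{eq:reciprocity}
|F_{ki}^{\a}-F_{ik}^{\bb}|\leq C\M_n^{\a}\M_n^{\bb}\big(\dH(\a,\bb)+L^{d-1}\big).
\end{equation}

\textit{Step 2: Concentration.} Let $\mu$ be a median of $F_{ik}$ and let $M_*:=4\Expt[\M_n]$. By Markov's inequality, each of the two events
\[
\{\M_n\leq M_*\text{ and }\pm(F_{ik}-\mu)\leq0\}
\]
has probability at least $\frac14$. By inner regularity, they contain compact sets $G_\pm$ of probability at least $\frac15$. Apply \eqref{eq:reciprocity} with $\bb\in G_\pm$ minimizing $\dH(\a,\bb)$. This gives
\[
\pm(F_{ki}^{\a}-\mu)\leq\pm(F_{ki}^{\a}-F_{ik}^{\bb})\leq C\M_n^{\a}M_*\big(\dH(\a,G_\pm)+L^{d-1}\big).
\]
The cube has at most $dL^d\leq dL^{2(d-1)}$ bonds. Applying \eqref{eq:hamming} to the projections of $G_\pm$ onto these coordinates, we get
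\[
\Prb[\dH(\a,G_\pm)\geq tL^{d-1}]\leq5e^{-t^2/d}.
\]
Hence $L^{1-d}(F_{ki}-\mu)$ is $n$-tame, and so is $L^{1-d}(J_{ki}-\mu)$. Subtracting the expectation, we conclude that
\begin{equation}\label{eq:concentration}
L^{1-d}(J_{ki}-L^d\Am_{ki})\quad\text{is $n$-tame}.
\end{equation}

\textit{Step 3: Identifying the mean.} It remains to show that $\Am=\ab\operatorname{Id}$. By \eqref{eq:concentration}, $L^{-d}F_{ki}\to\Am_{ki}$ in probability as $n\to\infty$. Taking $\bb=\a$ in \eqref{eq:reciprocity} then shows that $\Am$ is symmetric.

Fix a unit vector $p$, and let $\psi:=\sum_kp_k\psi_k$ and $U:=\clt_*(\cu_n)$. We work on the event, of probability tending to one, on which \eqref{eq:nu} and the diameter bound stated after it both hold. If $w=l_p$ on $\partial\cu_n$, then $|w-\psi|\leq C\M_n$ there, and \eqref{eq:green} gives
\[
\En_U(w,w)=\En_U(\psi,\psi)+\En_U(w-\psi,w-\psi)+O(\M_n^2L^{d-1}).
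\]
The middle term is nonnegative, and it is $O(\M_n^2L^{d-1})$ for the choice $w=\psi$ in $\itr(\cu_n)$. Using \eqref{eq:green} once more, we obtain
\[
2L^d\nu(\cu_n,p)=\En_U(\psi,\psi)+O(\M_n^2L^{d-1})=\En_U(\psi,l_p)+O(\M_n^2L^{d-1}).
\]
A bond of $\cu_n$ outside $U$ on which $\a\nabla\psi\neq0$ belongs to $\clt_\infty$. Its component therefore reaches $\partial\cu_n$, so the bond lies within distance $L^{1/2}$ of the boundary. Consequently
\[
\En_U(\psi,l_p)=\sum_{k,i}p_kp_iF_{ki}+O(\M_nL^{d-\frac12}).
\]
Thus $2\nu(\cu_n,p)\to p\cdot\Am p$ in probability. Bounded convergence and \eqref{eq:abar} give $p\cdot\Am p=\ab$ for every unit vector $p$, as required.
\end{proof}

\subsection{Construction of flux correctors}
Let $\g_k^{(n)}(x)$ be the average of $\g_k$ over $x+\cu_n$, and set
\[
\Y_m:=\max\big\{3^n|\g_k^{(n)}(x)|:\ 1\leq k\leq d,\ 0\leq n\leq m,\ x\in\cu_{m+1}\big\}.
\]
By Proposition~\ref{prop:average} and stationarity, $\Y_m$ is $m$-tame. A flux corrector can now be written as a finite sum.

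\begin{lemma}\label{lem:S}
For each $k$ there is a field of antisymmetric matrices $\Sf_k$ such that
\[
\g_{k,i}=\g^{(m)}_{k,i}+\sum_j\D_j^*\Sf_{k,ij}\quad\text{on }\Zd,
\]
and $|\Sf_{k,ij}|\leq2m\Y_m$ at all points within distance $1$ of $\cu_m$.
\end{lemma}

\begin{proof}
Let $\mu_n$ be the uniform probability measure on $\{-3^n,0,3^n\}^d$, so that $\g_k^{(n+1)}=\mu_n*\g_k^{(n)}$. Join $0$ to each atom of $\mu_n$ by a shortest lattice path, and use $\D_j^*\delta_z=\delta_{z+e_j}-\delta_z$ along it. Averaging over the atoms gives
\[
\delta_0-\mu_n=\sum_j\D_j^*\kappa_{n,j},
\]
where each $\kappa_{n,j}$ is supported in $B_{3^n}(0)$ and has $\ell^1$ norm at most $3^n$. Define
\[
\Sf_{k,ij}:=\sum_{n=0}^{m-1}\big(\kappa_{n,j}*\g^{(n)}_{k,i}-\kappa_{n,i}*\g^{(n)}_{k,j}\big).
\]
Since $\D^*\cdot\g_k^{(n)}=0$, we have $\sum_j\D_j^*\Sf_{k,ij}=\sum_{n<m}(\g^{(n)}_{k,i}-\g^{(n+1)}_{k,i})$, which telescopes. Within distance $1$ of $\cu_m$, each of the $2m$ convolutions is bounded by $3^n\cdot3^{-n}\Y_m$.
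\end{proof}

\section{Two-scale expansion on the cluster}\label{sec:twoscale}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Write $N:=\En(v,v)^{1/2}$ and $\M:=\M_m$. No open bond joins $\clt$ to $\cu_m\setminus\clt$, so the equation for $v$ holds in all of $\itr(\cu_m)$. Hence
\begin{equation}\label{eq:weak}
\En(v,w)=\bracket{\xi,w}=\ab\bracket{\D\vb,\D w}\qquad\text{for all }w\in C_0(\cu_m).
\end{equation}
Note that $\En(v,\cdot)$ involves only the bonds of $\cu_m$.

\textit{Step 1: The homogenized solution.} Taking $w=\vb$ in \eqref{eq:weak} and using the Poincar\'e inequality $\norm{\vb}\leq C3^m\norm{\D\vb}$, we get $\norm{\D\vb}\leq C\min\{N,3^m\norm{\xi}\}$.

Extend $\vb$ and $\xi$ from $\cu_m$ by repeated odd reflection in the faces. The extensions $\vb^{\circ}$ and $\xi^{\circ}$ have period $2(3^m-1)$ in each direction, and $-\ab\Delta\vb^{\circ}=\xi^{\circ}$ on $\Zd$. Summation by parts on the corresponding torus $\mathbb T$ gives
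\[
\sum_{i,k}\norm{\D_i\D_k\vb^{\circ}}^2_{L^2(\mathbb T)}=\norm{\Delta\vb^{\circ}}^2_{L^2(\mathbb T)}=2^d\ab^{-2}\norm{\xi}^2.
\]
Let $h_k:=\D_k\vb^{\circ}$, which agrees with $\D_k\vb$ on the bonds of $\cu_m$. Since $\cu_{m+1}$ is covered by a bounded number of periods,
\begin{equation}\label{eq:h}
\norm{h_k}_{L^2(\cu_{m+1})}\leq C\min\{N,3^m\norm{\xi}\},\qquad\norm{\D h_k}_{L^2(\cu_{m+1})}\leq C\norm{\xi}.
\end{equation}

\textit{Step 2: The test function.} Let $\theta_k:\cu_m\to\mathbb{R}$ be $\a$-harmonic in $\itr(\cu_m)$, equal to $\chi_k$ on $\partial\cu_m$, and zero on the components that do not meet $\partial\cu_m$. By the maximum principle, $|\theta_k|\leq\M$. The function $\vb+\sum_k(\chi_k-\theta_k)h_k$ vanishes on $\partial\cu_m$, so we can use it in \eqref{eq:weak}. By \eqref{eq:h},
\begin{equation}\label{eq:test}
\En\Big(v,\vb+\sum_k\chi_kh_k\Big)-\sum_k\En(v,\theta_kh_k)=\bracket{\xi,\vb}+O(\M N\norm{\xi}).
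\end{equation}

\textit{Step 3: The boundary correction.} We show that
\begin{equation}\label{eq:boundary}
|\En(v,\theta_kh_k)|\leq C\M N\norm{\xi}.
\end{equation}
Drop the index $k$. In this step, sums run over the bonds of $\cu_m$, and $[w]$ denotes the mean of $w$ over the two ends of a bond. Thus $\nabla(ww')=[w]\nabla w'+[w']\nabla w$. Testing the equation for $\theta$ with $v^2\theta$ and using $[v]^2\leq[v^2]$ gives Caccioppoli's inequality:
\[
\sum\a[v]^2(\nabla\theta)^2\leq\sum\a[v^2](\nabla\theta)^2=-2\sum\a[\theta][v]\nabla v\nabla\theta\leq2\M N\Big(\sum\a[v]^2(\nabla\theta)^2\Big)^{\frac12}.
\]
So $\sum\a[v]^2(\nabla\theta)^2\leq4\M^2N^2$. Testing the same equation with $vh$ gives $\En(\theta,vh)=0$, and therefore
\[
\En(v,\theta h)=\En(v,\theta h)-\En(\theta,vh)=\sum\a\big([\theta]\nabla v-[v]\nabla\theta\big)\nabla h.
\]
This is at most $3\M N\norm{\D h}_{L^2(\cu_m)}$ in absolute value, and \eqref{eq:boundary} follows from \eqref{eq:h}.

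\textit{Step 4: The main term.} By \eqref{eq:product}, on the bonds of $\cu_m$,
\[
\D_i\Big(\vb+\sum_k\chi_kh_k\Big)=\sum_kh_k\D_i\psi_k+\sum_k\chi_k(\cdot+e_i)\D_ih_k.
\]
Let $\vt$ be given by Lemma~\ref{lem:extension}. The field $\a\D\psi_k$ is supported on the bonds of $\clt_\infty$, where $\D v=\D\vt$. Using \eqref{eq:h} for the second sum, we get
\begin{equation}\label{eq:bulk}
\En\Big(v,\vb+\sum_k\chi_kh_k\Big)=\sum_k\bracket{h_k\D\vt,\a\D\psi_k}+O(\M N\norm{\xi}).
\end{equation}
By Lemma~\ref{lem:S}, $\a_i\D_i\psi_k=\ab\delta_{ik}+\g_{k,i}^{(m)}+\sum_j\D_j^*\Sf_{k,ij}$. We treat the three terms in turn.

By \eqref{eq:weak}, and since $\vt=v$ on $\clt$, the constant term contributes
\[
\ab\bracket{\D\vt,\D\vb}=\bracket{\xi,\vt}=\bracket{\xi,v}.
\]
By \eqref{eq:h}, the second term satisfies
\[
\big|\big\langle h_k\D\vt,\g_k^{(m)}\big\rangle\big|\leq3^{-m}\Y_m\norm{h_k}_{L^2(\cu_m)}\norm{\D\vt}\leq C\Y_m\norm{\xi}\norm{\D\vt}.
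\]
For the third term, we sum by parts and use \eqref{eq:product}. Antisymmetry gives $\sum_{i,j}\Sf_{k,ij}\D_j\D_i\vt=0$, so
\[
\sum_{i,j}\bracket{h_k\D_i\vt,\D_j^*\Sf_{k,ij}}=\sum_{i,j}\bracket{(\D_jh_k)\,\D_i\vt(\cdot+e_j),\Sf_{k,ij}}.
\]
Only points within distance $1$ of $\cu_m$ contribute, so this is $O(m\Y_m\norm{\xi}\norm{\D\vt})$.

Finally, $\norm{\D\vt}\leq C\Rg_m^dN$. Combining these estimates with \eqref{eq:test}, \eqref{eq:boundary} and \eqref{eq:bulk} proves \eqref{eq:compare} with
\[
\X_0:=C\big(\M_m+m\Y_m\Rg_m^d\big).
\]
This variable is $m$-tame and does not depend on $\clt$ or $\xi$.
\end{proof}

\section{Analysis of the algorithm}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the space of functions supported in $V:=\clt\setminus\partial\cu_m$. Define two operators on $H$ by $Av:=(-\nabla\cdot\a\nabla v)\mathbf{1}_V$ and $\bar G\xi:=\vb\mathbf{1}_V$, where $\vb\in C_0(\cu_m)$ solves $-\ab\Delta\vb=\xi$ in $\itr(\cu_m)$. Both are symmetric, and $\bracket{v,Av}=\En(v,v)$. The operator $A$ is positive definite, because each component of $\clt$ meets $\partial\cu_m$. Set
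\[
T:=\lambda^2(\lambda^2+A)^{-1},
\]
so that $0\leq T\leq1$ and $AT=\lambda^2(1-T)$.

\textit{Step 1: The error operator.} Let $z:=(u-u_0)\mathbf{1}_V$. Restricted to $V$, the three equations of \eqref{eq:iteration} give successively
\[
u_1=(1-T)z,\qquad\ub=\bar G(\lambda^2u_1)=\bar GATz,\qquad u_2=T(\ub+u_1).
\]
Hence, on $\clt$,
\[
u-\hat u=z-u_1-u_2=T^2z-T\bar GATz=Ez,\qquad\text{where }E:=T(A^{-1}-\bar G)AT.
\]
For $z,z'\in H$, we have
\begin{equation}\label{eq:symmetric}
\En(z',Ez)=\bracket{ATz',(A^{-1}-\bar G)ATz}.
\end{equation}
So $E$ is self-adjoint for the inner product $\En$ on $H$.

\textit{Step 2: Its quadratic form.} Apply Theorem~\ref{thm:compare} with $\xi=ATz$, for which $v=Tz$. By \eqref{eq:symmetric} and Young's inequality,
\[
|\En(z,Ez)|\leq\X_0\norm{ATz}\En(Tz,Tz)^{\frac12}\leq\frac{\lambda\X_0}{2}\bracket{z,(\lambda^{-2}A^2T^2+AT^2)z}.
\]
Since $(\lambda^{-2}A+1)T=1$, the last inner product equals $\bracket{z,ATz}$, which is at most $\En(z,z)$. As $E$ is self-adjoint, its operator norm for $\En$ is therefore at most $\lambda\X_0/2$.

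For $z\in H$ we have $\En(z,z)\leq\norm{\nabla z\Ind{\a\neq0}}^2_{L^2(\clt)}\leq\Lambda\En(z,z)$. This proves \eqref{eq:contraction} with $\X:=\frac12\Lambda^{1/2}\X_0$.
\end{proof}

\end{document}
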